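\documentclass{amsart}
\usepackage{amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hhat}{{\widehat h}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Uniform boundedness in large families]{Uniform boundedness of preperiodic points in large families of rational maps}
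\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, let $\ell\ge 2$ be an integer, and let $R\in K(z)$ be a rational map whose orders at $0$, at $\infty$ and at five other points are coprime to $\ell$. We prove that a single finite set contains the $K$-rational periodic points of all the maps $R\cdot G^\ell$, where $G\in K(z)$ is nonzero and has arbitrary degree. For each $d\ge 4$ we deduce the existence of a family of maps of degree $d$, parametrized by an open subset of affine space and having $d-3$ moduli, in which the number of rational preperiodic points is uniformly bounded over each number field, as predicted by Morton and Silverman. We also prove uniform boundedness over each number field for the McMullen families $z^n+t/z^k$ with $n\ge 3$, $k\ge 2$ and $n+k\ge 8$ composite. All results are unconditional.
\end{abstract}

\subjclass[2020]{Primary 37P05; Secondary 37P15, 11G30, 11G50}
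\maketitle


\section{Introduction}
\label{intro}

Let $X$ be a variety defined over a number field $K$, and let $\{f_t\}_{t\in X}$ be an algebraic family of rational maps of degree $d\ge 2$. For each $t\in X(K)$, the canonical height $\hhat_{f_t}$ of Call and Silverman \cite{CS} vanishes on a finite subset of $\bP^1(K)$, namely the set $\Prep(f_t,K)$ of $K$-rational preperiodic points. Morton and Silverman \cite{MS} conjectured that the size of this set is bounded in terms of $d$ and $[K:\Q]$ alone. In particular, every family should satisfy
\begin{equation}
\label{UB}
\sup_{t\in X(K)}\#\Prep(f_t,K)<\infty .
\end{equation}
This is not known even for $z^2+t$ over $\Q$.

Results on the variation of the canonical height control preperiodic points along one section at a time. For example, Ghioca and Mavraki \cite{GM} proved for the family $f_t(z)=\frac{z^d+t}{z}$ and for each $\alpha\in\Qbar^*$ that $\hhat_{f_t}(\alpha)=h(t)/d+O(1)$, so that $\alpha$ is preperiodic for only finitely many $t\in K$. DeMarco and Mavraki \cite{DM} extended this estimate to all totally Fatou points in one-parameter families. The error terms depend on the section, whereas in \eqref{UB} the point is as free as the parameter.

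There are bounds for $\#\Prep(f,K)$ which depend on the number of places of bad reduction of $f$ (see \cite{MS,Benedetto,Troncoso}). Looper \cite{Looper} proved \eqref{UB} for $z^d+t$ assuming conjectures of $abc$ type, while Doyle and Poonen \cite{DP} and Ji and Xie \cite{JX} proved analogues over function fields. Unconditional results over number fields are scarce. They include families of twists of one map \cite{LMT}, Latt\`es families (by Merel's theorem \cite{Merel}), and certain one-parameter families of polynomials found by Ingram \cite{Ingram} (see also \cite{Pasten}). Recently, R.~Zhang \cite{Zhang} proved \eqref{UB} over each number field for $z^d+t$ with $d\ge 4$. As far as we know, among families with a rational parameter space, all those for which \eqref{UB} has been established over every number field have at most one modulus, out of the $2d-2$ moduli of a map of degree $d$.

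Our main result treats families with arbitrarily many moduli. It also gives more than \eqref{UB}: the periodic points themselves lie in a finite set which depends neither on the parameters nor on the degree.

\begin{theorem}
\label{main}
Let $K$ be a number field, let $\ell\ge 2$ be an integer, and let $R\in K(z)^*$ satisfy the following two conditions:
\begin{enumerate}
\item[(a)] $\ord_0(R)$ and $\ord_\infty(R)$ are coprime to $\ell$; and
\item[(b)] the number $r$ of points $\alpha\in\Qbar^*$ for which $\ord_\alpha(R)$ is coprime to $\ell$ satisfies $r(1-1/\ell)>2$.
\end{enumerate}
Then there exists a finite set $\Sigma\subset\bP^1(K)$, depending only on $K$, $\ell$ and $R$, such that for every $G\in K(z)^*$ the map $f:=R\cdot G^\ell$ has the following properties.
\begin{enumerate}
\item[(1)] The set $\Sigma$ contains every $K$-rational periodic point of $f$, and every $K$-rational preperiodic point whose orbit avoids $0$ and $\infty$.
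\item[(2)] If each zero and each pole of $G$ in $K^*$ is an $\ell$-th power in $K$, then $\Prep(f,K)\subseteq\Sigma\cup f^{-1}(\{0,\infty\})$. In particular,
$$\#\Prep(f,K)\le\#\Sigma+2\deg(f).$$
\end{enumerate}
\end{theorem}

Condition (b) holds if $r\ge5$, if $r=4$ and $\ell\ge3$, or if $r=3$ and $\ell\ge4$. There is no hypothesis on the reduction of $f$, which may be bad at arbitrarily many places. Taking $\ell=2$, we obtain families whose dimension is asymptotically half of the dimension of the moduli space $\cM_d$.

\begin{cor}
\label{half}
For each $d\ge 4$ there exist a nonempty Zariski open set $X_d\subset\bA^{d-3}_\Q$ and a family $\{f_t\}_{t\in X_d}$ of rational maps of degree $d$, defined over $\Q$, with the following properties. The induced map $X_d\lra\cM_d$ has finite fibers, and for each number field $K$ there is a constant $B(K)$, independent of $d$, such that
$$\#\Prep(f_t,K)\le 2d+B(K)\quad\text{for all }t\in X_d(K).$$
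\end{cor}

These families are written down in \eqref{even family} and \eqref{odd family}. Our proof of Theorem~\ref{main} uses Faltings' theorem, so in general it does not determine $\Sigma$. In the following special case we can be explicit.

\begin{theorem}
\label{explicit}
Let $d\ge4$ be even. For every $G\in\Q(z)^*$, the map $\frac{z^d+1}{z}\cdot G(z)^2$ has no periodic point in $\Q^*$.
\end{theorem}

The family studied in \cite{GM} is the case $k=1$ of the McMullen families $z^n+t/z^k$ (see \cite{McMullen}). These are not of the form considered in Theorem~\ref{main}, because their simple zeros move with $t$. Using their rotational symmetry, we prove the following results.

\begin{theorem}
\label{McMullen}
Let $n\ge3$ and $k\ge2$ be integers such that $n+k$ is composite and at least $8$, and let $f_t(z):=z^n+t/z^k$. Then for each number field $K$, the cardinality of $\Prep(f_t,K)$ is bounded independently of $t\in K^*$.
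\end{theorem}

For example, Theorem~\ref{McMullen} applies to $z^n+t/z^n$ for every $n\ge4$.

\begin{theorem}
\label{GM family}
Let $d\ge5$, let $f_t(z):=\frac{z^d+t}{z}$, and let $K$ be a number field.
\begin{enumerate}
\item[(1)] For all but finitely many $d$-th powers $t\in K^*$, the only $K$-rational preperiodic points of $f_t$ are $0$, $\infty$ and the roots in $K$ of $z^d+t$.
\item[(2)] For all but finitely many $t\in K^*$, the map $f_t$ has no $K$-rational point of odd period larger than $1$.
\end{enumerate}
\end{theorem}

Our results fall short of the Morton--Silverman conjecture in two respects. The bounds depend on the field $K$, and not only on its degree. Also, the families are special. In particular, we do not prove \eqref{UB} for the whole family $\frac{z^d+t}{z}$ (see Remark~\ref{limits}).

The idea of turning divisibility properties of valuations into rational points on a fixed curve of genus at least $2$ is taken from earlier work. It is the method of Darmon and Granville \cite{DG}. Ingram \cite{Ingram} applied it to the parameter of a family, and Zhang \cite{Zhang} applied it to ratios of periodic points of $z^d+t$. Our proof of Theorem~\ref{McMullen} follows Zhang in considering such ratios. Here the rotations need not preserve the fibers of the map, and we compensate by comparing a periodic point with its image under a suitable iterate.

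In \cite{Ingram,Zhang}, divisibility comes from an explicit description of the dynamics at the places of bad reduction. No such description is available for $R\cdot G^\ell$. The new observation behind Theorem~\ref{main} is that none is needed, since $v(f(x))\equiv v(R(x))\pmod\ell$ whatever $G$ may be. At each place $v$ outside a set depending only on $R$, this has two consequences:
\begin{enumerate}
\item[(i)] if $\ell\nmid v(x)$, then $\ell\nmid v(f(x))$;
\item[(ii)] if $\alpha$ is one of the $r$ points in condition (b), and $v(x-\alpha)$ is positive and not divisible by $\ell$, then $v(x)=0$ while $\ell\nmid v(f(x))$.
\end{enumerate}
So the orbit of a point as in (ii) never returns to that point. This is a version modulo $\ell$, valid also at places of bad reduction, of the principle that periodic points keep away from strictly preperiodic ones at places of good reduction (see \cite{Troncoso}).

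The paper is organized as follows. Section~\ref{notation} fixes notation, and Section~\ref{Faltings section} contains the Diophantine input. In Section~\ref{reductions} we reduce Theorem~\ref{main} to a local statement, Proposition~\ref{each place}. Section~\ref{McMullen section} is devoted to Theorems~\ref{McMullen} and \ref{GM family}. In Section~\ref{proofs} we prove Proposition~\ref{each place}, Corollary~\ref{half} and Theorem~\ref{explicit}.


\section{Notation}
\label{notation}

\subsection{Generalities}

The $j$-th iterate of a map $f$ is written $f^j$. The only exceptions are expressions such as $G^\ell$, in which the exponent denotes an ordinary power. The \emph{period} of a periodic point is its exact period, and the \emph{preperiod} of a preperiodic point $x$ is the least $j\ge0$ such that $f^j(x)$ is periodic. We write $\Per(f,K)$ for the set of periodic points in $\bP^1(K)$.

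For $R\in\Qbar(z)^*$ and $\alpha\in\bP^1(\Qbar)$, the order $\ord_\alpha(R)$ is positive at zeros and negative at poles. The group of $d$-th roots of unity is $\mu_d$, and $\cM_d$ is the space of conjugacy classes of rational maps of degree $d$.

\subsection{Valuations}

All places of number fields in this paper are non-archimedean. We identify a place $v$ of $K$ with its valuation, normalized by $v(K^*)=\Z$, and we put $v(0):=\infty$ and $v^+(x):=\max\{0,v(x)\}$. We use the same conventions for the places of the function field of a curve over $\Qbar$.

Once $v$ is fixed, for nonzero $x$ and $y$ we write
$$x\sim y\quad\text{if}\quad v(y/x-1)>0.$$
This is an equivalence relation compatible with multiplication, and $x\sim y$ implies $v(x)=v(y)$. If $v(d)=0$, then distinct elements of $\mu_d$ are inequivalent.

\subsection{Canonical heights}

If $f\in K(z)$ has degree at least $2$, then $\hhat_f$ differs from the Weil height $h$ by a bounded function, and it vanishes exactly at the preperiodic points \cite{CS}. Hence $\Prep(f,K)$ is finite by Northcott's theorem. In proving \eqref{UB} we may therefore discard finitely many parameters. We may also replace $K$ by a finite extension.


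\section{A consequence of Faltings' theorem}
\label{Faltings section}

Faltings' theorem \cite{Faltings} states that a smooth, projective, geometrically irreducible curve of genus at least $2$ over a number field has finitely many rational points. We use it through the following statement. The argument is that of Darmon and Granville \cite{DG}, and we include it for completeness.

\begin{prop}
\label{finite}
Let $K$ be a number field, let $S$ be a finite set of places of $K$, let $\ell\ge2$, and let $\alpha_1,\dots,\alpha_r\in K$ be distinct, where $r(1-1/\ell)>2$. Then there are only finitely many $x\in K\setminus\{\alpha_1,\dots,\alpha_r\}$ such that
\begin{equation}
\label{divisible}
\ell\mid v^+(x-\alpha_i)\quad\text{for all }v\notin S\text{ and all }1\le i\le r.
\end{equation}
\end{prop}

\begin{proof}
After enlarging $S$, we may assume that the $\alpha_i$ are $S$-integers and that the ring of $S$-integers is a principal ideal domain. Let $K'$ be the field generated over $K$ by all $\ell$-th roots of $S$-units. It is a number field, because the group of $S$-units is finitely generated. For $1\le i<r$ put
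$$u_i(z):=\frac{z-\alpha_i}{z-\alpha_r}.$$

Let $x$ satisfy \eqref{divisible} and let $v\notin S$. If $v(x)\ge0$, then each $v(x-\alpha_i)$ is nonnegative, hence divisible by $\ell$. If $v(x)<0$, then $v(u_i(x))=0$. In both cases $\ell\mid v(u_i(x))$. So $u_i(x)$ is the product of an $S$-unit and an $\ell$-th power, and it becomes an $\ell$-th power in $K'$. Thus $x$ lifts to a $K'$-rational point of the \'etale cover of $\bA^1\setminus\{\alpha_1,\dots,\alpha_r\}$ defined by
$$y_i^\ell=u_i(z)\qquad(1\le i<r).$$

Let $C$ be the smooth projective model of this cover. By considering orders at $\alpha_1,\dots,\alpha_{r-1}$, we see that the $u_i$ generate a subgroup of $\Qbar(z)^*/\Qbar(z)^{*\ell}$ isomorphic to $(\Z/\ell\Z)^{r-1}$. By Kummer theory, $C$ is geometrically irreducible and $z\colon C\lra\bP^1$ has degree $\ell^{r-1}$. This map has ramification index $\ell$ above each $\alpha_i$ and is unramified elsewhere. The Riemann--Hurwitz formula gives
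$$2g(C)-2=\ell^{r-1}\left(r\left(1-\frac1\ell\right)-2\right)>0.$$
Hence $C(K')$ is finite.
\end{proof}


\section{Reductions}
\label{reductions}

Let $K$, $\ell$ and $R$ be as in Theorem~\ref{main}, and let $L$ be the extension of $K$ generated by the zeros and the poles of $R$. Collecting the linear factors of $R$ whose exponents are divisible by $\ell$, we write $R=R_0\cdot G_0^\ell$, where $G_0\in L(z)^*$ and
\begin{equation}
\label{R0}
R_0(z)=c\,z^a\prod_{i=1}^{m}(z-\alpha_i)^{e_i}.
\end{equation}
Here $c\in L^*$, the $\alpha_i\in L^*$ are distinct, and no $e_i$ is divisible by $\ell$. We number the factors so that $e_1,\dots,e_r$ are the exponents coprime to $\ell$, and we let $b:=a+e_1+\dots+e_m$. Since $a=\ord_0(R)$ and $b\equiv-\ord_\infty(R)\pmod\ell$, both $a$ and $b$ are coprime to $\ell$.

We fix a finite set $S_0$ of places of $L$ such that $c$, the zeros and poles of $R$ in $L^*$, and the differences $\alpha_i-\alpha_j$ for $i\ne j$ are all $S_0$-units. None of these choices involves $G$. Theorem~\ref{main} rests on the next result, which is proved in Section~\ref{proofs}.

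\begin{prop}
\label{each place}
Let $G\in L(z)^*$, let $f:=R\cdot G^\ell$, let $N\ge1$, and suppose that $x,f(x),\dots,f^N(x)$ all lie in $L^*$. Then $x\notin\{\alpha_1,\dots,\alpha_r\}$. Moreover, for each place $v\notin S_0$ such that $\ell\mid v(f^N(x))$, we have
$$\ell\mid v^+(x-\alpha_i)\quad\text{for all }1\le i\le r.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
For each finite set $S\supseteq S_0$ of places of $L$, let $\Sigma_S$ be the set of all $x\in L\setminus\{\alpha_1,\dots,\alpha_r\}$ which satisfy \eqref{divisible}. It contains $\Sigma_{S_0}$, and it is finite by Proposition~\ref{finite}. Choose a finite set $S_1\supseteq S_0$ such that each nonzero element of $\Sigma_{S_0}$ is an $S_1$-unit, and define
$$\Sigma:=(\Sigma_{S_1}\cap K)\cup\{0,\infty\}.$$

Let $G\in K(z)^*$ and $f=R\cdot G^\ell$. At each point, the orders of $f$ and of $R$ are congruent modulo $\ell$. Hence $f$ has at least $r+2\ge5$ distinct zeros and poles, so that $\deg(f)\ge3$. For the same reason, $f(\{0,\infty\})\subseteq\{0,\infty\}$.

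First let $x\in K^*$ be periodic, of period $N$. Its orbit avoids the forward invariant set $\{0,\infty\}$, so Proposition~\ref{each place} applies to $x$. Let $v\notin S_0$ and $1\le i\le r$. If $v(x-\alpha_i)\le0$, then $v^+(x-\alpha_i)=0$. If $v(x-\alpha_i)>0$, then $v(x)=0$, because $\alpha_i$ is a unit at $v$. In this case $v(f^N(x))=v(x)=0$, and so $\ell\mid v^+(x-\alpha_i)$ by Proposition~\ref{each place}. Therefore $x\in\Sigma_{S_0}$.

Next let $x\in K^*$ be preperiodic, with orbit avoiding $0$ and $\infty$. For some $N\ge1$ the point $f^N(x)$ is periodic. It lies in $\Sigma_{S_0}$ by the previous paragraph, hence it is an $S_1$-unit. Applying Proposition~\ref{each place} at each $v\notin S_1$, we get $x\in\Sigma_{S_1}$. This proves (1).

Finally, assume the hypothesis of (2), and let $x\in\Prep(f,K)$ with $f(x)\ne0,\infty$. In view of (1), we may assume that the orbit of $x$ meets $\{0,\infty\}$. Let $N\ge1$ be the largest integer such that $f^N(x)\in K^*$. Then $f^N(x)$ is a zero or a pole of $f$, hence of $R$ or of $G$. In the first case it is an $S_0$-unit, and in the second case it is an $\ell$-th power. So $\ell\mid v(f^N(x))$ for all $v\notin S_0$, and Proposition~\ref{each place} gives $x\in\Sigma_{S_0}$. This proves (2).
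\end{proof}

\begin{remark}
The constant factor in $R$ matters, but it can be fixed by prescribing a multiplier. Suppose that $\ord_0(R)=1$. Let $f\in K(z)$ be a map which fixes $0$ with multiplier $R'(0)$, and whose divisor is congruent to that of $R$ modulo $\ell$. Then $f/R=\gamma\cdot G^\ell$ for some $\gamma\in K^*$ and $G\in K(z)^*$, and evaluation at $0$ gives $\gamma=G(0)^{-\ell}$. So Theorem~\ref{main}(1) applies to every $K$-rational map satisfying these geometric conditions, without passing to a cover of the parameter space.
\end{remark}


\section{The case of the McMullen families}
\label{McMullen section}

Throughout this section $n\ge3$, $k\ge1$, $d:=n+k$, and
$$f(z):=f_t(z)=z^n+\frac{t}{z^k}=z^n\left(1+\frac{t}{z^d}\right),$$
where $t\ne0$. We have $f(0)=f(\infty)=\infty$, and
\begin{equation}
\label{symmetry}
f^j(\zeta z)=\zeta^{n^j}f^j(z)\quad\text{for all }\zeta\in\mu_d\text{ and }j\ge0.
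\end{equation}

We begin with local results. In Lemma~\ref{position} and Proposition~\ref{together}, $F$ is a field of characteristic $0$ with a discrete valuation $v$, and $t\in F^*$. For $x\in F^*$ we have
\begin{equation}
\label{dominant}
f(x)\sim x^n\ \text{ if }d\,v(x)<v(t),\qquad f(x)\sim t/x^k\ \text{ if }d\,v(x)>v(t).
\end{equation}
In particular,
\begin{equation}
\label{preserve}
x\sim y\ \text{ and }\ d\,v(x)\ne v(t)\quad\Longrightarrow\quad f(x)\sim f(y).
\end{equation}

\begin{lemma}
\label{position}
Let $x\in F^*$ be a preperiodic point with $f(x)\ne0$.
\begin{enumerate}
\item[(1)] If $v(t)\le0$, then $d\,v(x)=v(t)$.
\item[(2)] If $v(t)>0$ and $k\ge2$, then $0\le v(x)\le v(t)$ and $d\,v(x)\ne v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau:=v(t)$, and let $E$ be the set of all $y\in F^*$ with $v(y)<\min\{0,\tau/d\}$. For $y\in E$ we have $v(f(y))=n\,v(y)<v(y)$. Hence $E$ contains no preperiodic point.

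Suppose that $\tau\le0$. Since $x\notin E$, we have $d\,v(x)\ge\tau$. If this inequality were strict, then $v(f(x))=\tau-k\,v(x)<n\tau/d\le\tau/d$, and $f(x)$ would lie in $E$. This proves (1).

Suppose that $\tau>0$ and $k\ge2$. Since $x\notin E$, we have $v(x)\ge0$. If $v(x)>\tau$, then $v(f(x))=\tau-k\,v(x)<0$, which is impossible. If $d\,v(x)=\tau$, then $v(f(x))\ge n\tau/d>\tau/d$. As $nk>n+k$, it follows that
$$v(f^2(x))=\tau-k\,v(f(x))\le\tau\left(1-\frac{nk}{d}\right)<0,$$
which is again impossible.
\end{proof}

\begin{prop}
\label{together}
Assume that $v(d)=0$, and that $v(t)\le0$ or $k\ge2$. Let $x\ne y$ be preperiodic points whose orbits are contained in $F^*$. If $v^+(y/x-1)$ is not divisible by $n-1$, then $f^j(x)\sim f^j(y)$ for all $j\ge0$.
\end{prop}

\begin{proof}
The hypothesis implies that $x\sim y$. If $v(t)>0$, we conclude by induction, using Lemma~\ref{position}(2) and \eqref{preserve}. If $v(t)=0$, then both orbits consist of units by Lemma~\ref{position}(1), and we conclude because congruent units have congruent images under $f$.

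Suppose that $v(t)<0$. By Lemma~\ref{position}(1), all points of both orbits have the same valuation $-\rho$, where $\rho=-v(t)/d$ is a positive integer. Hence
\begin{equation}
\label{near zero}
v\left(1+\frac{t}{x^d}\right)=v\left(\frac{f(x)}{x^n}\right)=(n-1)\rho>0.
\end{equation}
Write $y=x(1+u)$, where $v(u)>0$. By \eqref{near zero}, the quantity
$$\frac{f(y)-f(x)}{x^nu}=\frac{(1+u)^n-1}{u}+\frac{t}{x^d}\cdot\frac{(1+u)^{-k}-1}{u}$$
is congruent to $n+k=d$ modulo the maximal ideal, so it is a unit. Therefore
$$v\left(\frac{f(y)}{f(x)}-1\right)=v(u)-(n-1)\rho.$$
This integer is nonnegative because $f(y)/f(x)$ is a unit, and it is not divisible by $n-1$. So $f(x)$ and $f(y)$ satisfy the same hypothesis as $x$ and $y$, and we conclude by induction.
\end{proof}

We can now bound the periods.

\begin{prop}
\label{periods}
Under the hypotheses of Theorem~\ref{McMullen}, the periods of the points in $\Per(f_t,K)$ are bounded independently of $t\in K^*$.
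\end{prop}

\begin{proof}
We may assume that $\mu_d\subset K$. Let $S$ be the set of places of $K$ dividing $d$. Let $\Lambda$ be the set of all $\lambda\in K^*\setminus\mu_d$ for which at least five elements $\zeta\in\mu_d$ satisfy
\begin{equation}
\label{good zeta}
(n-1)\mid v^+(\lambda-\zeta)\quad\text{for all }v\notin S.
\end{equation}
Proposition~\ref{finite}, applied with $\ell=n-1\ge2$ to each subset of $\mu_d$ with five elements, shows that $\Lambda$ is finite.

Choose $p\ge1$ such that $n^{2p}\equiv n^p\pmod d$. This is possible because every element of a finite monoid has an idempotent power. The endomorphism $\pi(\zeta):=\zeta^{n^p}$ of $\mu_d$ satisfies $\pi\circ\pi=\pi$, and \eqref{symmetry} gives
\begin{equation}
\label{idempotent}
f^{pj}(\zeta z)=\pi(\zeta)f^{pj}(z)\quad\text{for all }\zeta\in\mu_d\text{ and }j\ge1.
\end{equation}
Neither $\Lambda$ nor $p$ depends on $t$.

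Let $t\in K^*$, and let $\cC\ne\{\infty\}$ be a $K$-rational cycle of $f=f_t$; then $\cC\subset K^*$. For each $j$, the property $f^{pj}(x)/x\in\mu_d$ passes from $x$ to $f(x)$ by \eqref{symmetry}. So it holds either for all $x\in\cC$ or for none. Let $N$ be the least positive integer $j$ for which it holds. If $N=1$, then $f^p$ maps the set $\mu_d\cdot x$ into itself for $x\in\cC$, and so $\#\cC\le pd$.

Assume that $N>1$. Let $q$ be a prime factor of $N$, and let $\sigma:=f^{pN/q}$.

\begin{claim}
\label{ratio}
For each $x\in\cC$ we have $\sigma(x)/x\in\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{ratio}]
Let $\lambda:=\sigma(x)/x$ and $\eta:=\sigma^q(x)/x$. By the definition of $N$, we have $\lambda\notin\mu_d$ and $\eta\in\mu_d$. Suppose that \eqref{good zeta} fails for some $\zeta\in\mu_d$ at a place $v\notin S$. Then Proposition~\ref{together} applies to the points $\zeta x$ and $\sigma(x)$. Together with \eqref{idempotent}, it gives
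$$\sigma(x)\sim\zeta x\qquad\text{and}\qquad\sigma^{j+1}(x)\sim\sigma^j(\zeta x)=\pi(\zeta)\sigma^j(x)\quad\text{for }j\ge1.$$
Hence $\eta\sim\zeta\cdot\pi(\zeta)^{q-1}$. Both sides lie in $\mu_d$, so they are equal.

Thus all $\zeta$ for which \eqref{good zeta} fails lie in one fiber of the homomorphism $\theta(\zeta):=\zeta\cdot\pi(\zeta)^{q-1}$. If $\theta(\zeta)=1$, then applying $\pi$ gives $\pi(\zeta)^q=1$, whence $\zeta=\pi(\zeta)$ and $\zeta^q=1$. So the fibers of $\theta$ have at most $\gcd(q,d)$ elements. Since $d$ is composite, $\gcd(q,d)$ is at most $2$ if $d=8$, at most $3$ if $d=9$, and at most $d/2$ if $d\ge10$. In each case at least five elements of $\mu_d$ satisfy \eqref{good zeta}.
\end{proof}

For $x\in\cC$, let $\lambda:=\sigma(x)/x$ and $\lambda':=\sigma(f(x))/f(x)$. Since $\sigma$ commutes with $f$, we have $f(\lambda x)=\lambda'f(x)$, that is,
$$(\lambda^n-\lambda')\,x^d=(\lambda'-\lambda^{-k})\,t.$$
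If $\lambda'=\lambda^n$, this forces $\lambda^d=1$, which is false. Hence $t$ and the pair $(\lambda,\lambda')\in\Lambda^2$ determine $x^d$. Therefore $\#\cC\le d\cdot(\#\Lambda)^2$.
\end{proof}

To pass from periodic to preperiodic points we follow Doyle and Poonen \cite{DP}: we show that the curves parametrizing long finite orbits have genus at least $2$. Much more general results of this kind are in \cite{JX}, but for our families there is a short direct proof.

\begin{prop}
\label{genus}
Assume that $k\ge2$. There exists an integer $M$, depending only on $d$, with the following property. Let $F$ be the function field of a curve of genus at most $1$ over $\Qbar$, let $t\in F$ be nonconstant, and let $x\in\bP^1(F)$ be preperiodic for $f_t$. Then the orbit of $x$ has at most $M$ elements.
\end{prop}

\begin{proof}
Let $x_j:=f^j(x)$ and $J:=(d+1)!$. If $x_j\in\{0,\infty\}$ for some $j\le d+J+2$, then the orbit has at most $d+J+4$ elements. So we assume that this does not happen; then Lemma~\ref{position} applies to $x_0,\dots,x_{d+J+1}$ at every place of $F$. Let $D$ be the degree of the function $t$, and let $u:=(x_{d+J}/x_d)^d$.

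If $v(t)\le0$, then $v(u)=0$ by Lemma~\ref{position}(1). If $0<v(t)\le d$, then by Lemma~\ref{position}(2) and \eqref{dominant}, for $j\le d+J$ the integers $v(x_j)$ lie in $\{0,\dots,d\}$ and satisfy
$$v(x_{j+1})=\min\{n\,v(x_j),\ v(t)-k\,v(x_j)\}.$$
This sequence is thus periodic from the index $d$ on, with period at most $d+1$, and again $v(u)=0$. So each zero or pole of $u$ is a place with $v(t)>d$. There are fewer than $D/d$ such places.

At a pole $v$ of $t$, we have $v(t)=-d\rho_v$ for a positive integer $\rho_v$, and $\sum_v\rho_v=D/d$. The computation \eqref{near zero}, applied to $x_d$ and to $x_{d+J}$, gives $v(u-1)\ge(n-1)\rho_v\ge2\rho_v$.

Suppose that $u$ is nonconstant. Its logarithmic differential is then nonzero and has fewer than $D/d$ poles, all simple. It vanishes to order at least $2\rho_v-1\ge\rho_v$ at each pole $v$ of $t$. So its divisor has positive degree, which is impossible in genus at most $1$. Hence $u$ is constant, and its value at a pole of $t$ is $1$. By \eqref{symmetry} we get $x_{j+J}\in\mu_d\cdot x_j$ for all $j\ge d$. So the orbit has at most $d+dJ$ elements.
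\end{proof}

\begin{proof}[Proof of Theorem~\ref{McMullen}]
By Proposition~\ref{periods}, there is an integer $N\ge1$ such that $f_t^N$ fixes each point of $\Per(f_t,K)$, for all $t\in K^*$. In particular, $\#\Per(f_t,K)\le d^N+1$. For $j\ge0$, let $Z_j\subset\bG_m\times\bP^1$ be the curve defined by $f_t^{j+N}(x)=f_t^j(x)$; it is finite over $\bG_m$. With $M$ as in Proposition~\ref{genus}, let $Y:=Z_M\setminus Z_{M-1}$.

On each geometric component of $Y$, the function $t$ is nonconstant and the generic point $x$ has preperiod $M$, so its orbit has more than $M$ elements. Hence each component has geometric genus at least $2$. By Faltings' theorem, applied over a number field over which all components are defined, $Y(K)$ is finite.

Let $t\in K^*$ lie outside the projection of $Y(K)$. Then $f_t$ has no $K$-rational point of preperiod $M$, and hence none of larger preperiod. So $f_t^M$ maps $\Prep(f_t,K)$ into $\Per(f_t,K)$, and $\#\Prep(f_t,K)\le d^M(d^N+1)$.
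\end{proof}

\begin{proof}[Proof of Theorem~\ref{GM family}]
Here $k=1$ and $n=d-1$.

(1) Let $t=s^d$. The substitution $z\mapsto sz$ conjugates $f_t$ to $g:=s^{d-2}R$, where $R:=(z^d+1)/z$. We apply Theorem~\ref{main} with $\ell=d-2\ge3$, $r=d$ and $G=s$. This is allowed because $\ord_0(R)=-1$ and $\ord_\infty(R)=1-d$ are coprime to $d-2$. Thus $\Prep(g,K)$ lies in the finite set $\Sigma\cup R^{-1}(\{0,\infty\})$, which does not depend on $s$. If some $x\in\Prep(g,K)$ has $R(x)\ne0,\infty$, then $s^{d-2}=g(x)/R(x)$. This leaves only finitely many possibilities for $s$.

(2) We may assume that $\mu_d\subset K$. Let $x\in K^*$ have odd period $N>1$, and let $\lambda:=f(x)/x$. By \eqref{symmetry} we have $f(\zeta z)=\zeta^{-1}f(z)$ for $\zeta\in\mu_d$. Hence $\lambda\notin\mu_d$, since otherwise $f^2(x)=x$.

Let $\zeta\in\mu_d\setminus\{1\}$, let $v$ be a place with $v(d)=0$, and suppose that $v^+(\lambda-\zeta)$ is not divisible by $d-2$. We claim that
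\begin{equation}
\label{alternating}
f^j(\zeta x)\sim f^{j+1}(x)\quad\text{for all }j\ge0.
\end{equation}
If $v(t)\le0$, this is Proposition~\ref{together}. If $v(t)>0$, we use induction, the case $j=0$ being clear. If \eqref{alternating} holds for $j$, then $y:=f^j(x)$ satisfies $v(f(y))=v(y)$. This excludes $d\,v(y)=v(t)$, which would give $v(f(y))\ge n\,v(y)>v(y)$. So \eqref{preserve} yields \eqref{alternating} for $j+1$.

By \eqref{alternating}, we have $f^{j+1}(x)/f^j(x)\sim\zeta^{(-1)^j}$. Multiplying over $0\le j<N$ and using that $N$ is odd, we get $1\sim\zeta$, a contradiction. Therefore Proposition~\ref{finite}, with $\ell=d-2\ge3$ and $r=d-1\ge4$, shows that $\lambda$ lies in a finite set independent of $t$. The same holds for $\lambda':=f^2(x)/f(x)$. Subtracting the equations
$$x^d+t=\lambda x^2\qquad\text{and}\qquad\lambda^dx^d+t=\lambda'\lambda^2x^2$$
gives $(\lambda^d-1)x^{d-2}=\lambda'\lambda^2-\lambda$. So there are finitely many possibilities for $x$, and then for $t=\lambda x^2-x^d$.
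\end{proof}

\begin{remark}
\label{limits}
If $d$ is prime, the proof of Claim~\ref{ratio} breaks down for $q=d$, because $\theta$ is then trivial. If $k=1$, the conclusion of Lemma~\ref{position}(2) fails: near the degenerate parameter $t=0$, a cycle may visit the locus $d\,v(x)=v(t)$, which contains the free critical points. We do not know how to bound all periods in either case.
\end{remark}


\section{Proof of our main result}
\label{proofs}

We return to the notation of Section~\ref{reductions}. It remains to prove Proposition~\ref{each place}, and we first treat a single step of the orbit.

\begin{lemma}
\label{one step}
Let $G\in L(z)^*$, let $f:=R\cdot G^\ell$, and suppose that $x$ and $f(x)$ lie in $L^*$. Then $x\notin\{\alpha_1,\dots,\alpha_m\}$. If moreover $v\notin S_0$ and $\ell\mid v(f(x))$, then $\ell\mid v(x)$, and $\ell\mid v^+(x-\alpha_i)$ for all $1\le i\le r$.
\end{lemma}

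\begin{proof}
We have $f=R_0\cdot H^\ell$ with $H:=G_0G$. Since $\ord_x(f)=0$, the integer $\ord_x(R_0)$ is divisible by $\ell$. As no $e_i$ is divisible by $\ell$, the point $x$ is none of the $\alpha_i$. Thus $R_0(x)\in L^*$, and then also $H(x)\in L^*$. Consequently,
\begin{equation}
\label{congruence}
v(f(x))\equiv v(R_0(x))\pmod\ell.
\end{equation}
Since $v\notin S_0$, the constant $c$ is a unit and the points $0,\infty,\alpha_1,\dots,\alpha_m$ have distinct reductions at $v$. So the following cases are mutually exclusive, and \eqref{R0} gives
\begin{equation}
\label{cases}
v(R_0(x))=
\begin{cases}
a\cdot v(x)&\text{if }v(x)>0,\\
b\cdot v(x)&\text{if }v(x)<0,\\
e_i\cdot v(x-\alpha_i)&\text{if }v(x-\alpha_i)>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $\ell\mid v(f(x))$, then $\ell\mid v(R_0(x))$ by \eqref{congruence}. Both conclusions now follow from \eqref{cases}, because $a$, $b$ and $e_1,\dots,e_r$ are coprime to $\ell$.
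\end{proof}

\begin{proof}[Proof of Proposition~\ref{each place}]
The first assertion is contained in Lemma~\ref{one step}. Let $v\notin S_0$ with $\ell\mid v(f^N(x))$. By descending induction, Lemma~\ref{one step} shows that $\ell\mid v(f^j(x))$ for $j=N,N-1,\dots,1$. Applying it once more, to $x$, we obtain $\ell\mid v^+(x-\alpha_i)$ for all $1\le i\le r$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{half}]
If $d=2g+4$ with $g\ge0$, we consider the maps
\begin{equation}
\label{even family}
f(z)=\frac{z(z^3-1)}{z^3+1}\cdot\left(w\cdot\frac{\prod_{i=1}^g(z-s_i^2)}{\prod_{j=1}^g(z-u_j^2)}\right)^2,
\end{equation}
and if $d=2g+5$ with $g\ge0$, we consider the maps
\begin{equation}
\label{odd family}
f(z)=\frac{z(z^4+z^2+1)}{z^2-1}\cdot\left(w\cdot\frac{\prod_{i=1}^g(z-s_i^2)}{\prod_{j=1}^{g+1}(z-u_j^2)}\right)^2.
\end{equation}
In both cases there are $d-3$ parameters $w,s_i,u_j$. Let $X_d\subset\bA^{d-3}$ be the open set on which $w\ne0$ and the numbers $s_i^2,u_j^2$ are distinct and lie outside $\mu_6\cup\{0\}$. On $X_d$, the map $f$ has degree $d$ and fixes $0$ and $\infty$, and $f(1)\in\{0,\infty\}$.

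In both formulas, the first factor has odd order at $0$, at $\infty$ and at the six points of $\mu_6$. So Theorem~\ref{main}(2) applies with $\ell=2$ and $r=6$. Only two maps $R$ occur as $d$ varies, and this gives the stated bound with $B(K)$ independent of $d$.

Let $f$ and $\tilde f=\varphi^{-1}\circ f\circ\varphi$ be conjugate members of the family. The points $\varphi(0)$, $\varphi(1)$ and $\varphi(\infty)$ are mapped by $f$ to fixed points of $f$, so they lie in a finite set determined by $f$. Hence, given $f$, there are finitely many possibilities for $\varphi$ and for $\tilde f$. Moreover, $\tilde f$ determines its parameters up to signs and permutations. So $X_d\lra\cM_d$ has finite fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $R:=(z^d+1)/z$ and $f:=R\cdot G^2$. Suppose that $x\in\Q^*$ has period $N$. As before, the orbit of $x$ lies in $\Q^*$, and $f(y)/R(y)$ is a nonzero square for each $y$ in this orbit.

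Let $v$ be any place of $\Q$. We have $v(R(y))=-v(y)$ if $v(y)>0$, and $v(R(y))=(d-1)v(y)$ if $v(y)<0$. Hence, for $y$ in the orbit, if $v(y)$ is odd then so is $v(f(y))$. Now suppose that $v(x^d+1)$ is odd. Since $d$ is even, this forces $v(x)=0$. Then $v(f(x))$ is odd, and so is $v(f^N(x))=v(x)$, a contradiction.

Thus the positive rational number $x^d+1$ has even valuation at every prime, so it is a square. Writing $x=A/B$ in lowest terms, we obtain $A^d+B^d=C^2$ in nonzero coprime integers. By the theorem of Darmon and Merel \cite{DarmonMerel}, completed for small exponents by Poonen \cite{Poonen}, this equation has no such solution when $d\ge4$.
\end{proof}


\end{document}
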